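# The homotopy type and the exact stable range of spaces of algebraic loops on toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlowski and Yamaguchi proved that spaces of polynomial loops on a toric variety approximate the loop space of a moment-angle complex in a range of dimensions. We determine the exact range, which is always larger than theirs. We also describe these spaces outside the stable range. Each is a stage of a multigraded James filtration of the loop space and splits off the loop space after one suspension. All their Betti numbers are given by one rational generating function. The results hold for every simplicial complex without ghost vertices, and for roots of higher multiplicity.

## 1. Introduction

### 1.1 The spaces

Let $K$ be a simplicial complex on $[r]=\{1,\dots,r\}$ that contains every singleton and is not the full simplex. Fix $\mathbb F\in\{\mathbb R,\mathbb C\}$, an integer $n\ge1$, and $D=(d_1,\dots,d_r)\in\mathbb Z_{\ge0}^r$. Put
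$$c=n\dim_{\mathbb R}\mathbb F,\qquad e_i=\lfloor d_i/n\rfloor,\qquad E=(e_1,\dots,e_r).$$

Let $Q^D$ be the space of tuples $(f_1,\dots,f_r)$ of monic polynomials over $\mathbb F$, with $\deg f_i=d_i$, such that
$$\{i: z\text{ is a root of }f_i\text{ of multiplicity}\ge n\}\in K\quad\text{for every }z\in\mathbb R .$$
Let
$$U=\{(y_1,\dots,y_r)\in(\mathbb R^c)^r:\{i:y_i=0\}\in K\}\simeq\mathcal Z_K(D^c,S^{c-1}).$$

The principal case is $(\mathbb F,n)=(\mathbb C,1)$, with $K$ the complex of a smooth fan $\Delta$. Then $Q^D$ is the space $\mathrm{Pol}^*_D(S^1,X_\Delta)$ of [KY20], and $U$ is homotopy equivalent to the moment-angle complex $\mathcal Z_K$.

Suppose $c\ge2$; the case $c=1$ is treated in §7. Write $\mathbb F^n=\mathbb R^c=\mathbb C\times\mathbb R^{c-2}$. Let $\zeta\in\mathbb C^*$ act by $\zeta$ on the first factor and by $|\zeta|$ on the second. For $f$ monic of degree $d$, put
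$$\gamma_f(z)=(z+\sqrt{-1})^{-d}\cdot\big(f(z),f'(z),\dots,f^{(n-1)}(z)\big),\qquad z\in\mathbb R .$$
This tends to $v=(1,0,\dots,0)$ as $z\to\pm\infty$. We obtain the jet map, normalised at infinity,
$$j_D:Q^D\to\Omega U,\qquad (f_i)\mapsto(\gamma_{f_i}).$$

In the principal case this is the map of [KY20]. Indeed, if the ray generators satisfy $\sum d_i\mathbf n_i=0$, the normalising factors lie in the torus by which $U$ is divided, so $j_D$ lifts the natural map to $\Omega X_\Delta$. For other $D$, [KY20] first adds roots to reach such a degree. Moving the added roots to $-\sqrt{-1}$ gives our formula.

Let $r_i\in\{2,3,\dots,\infty\}$ be the least size of a minimal non-face of $K$ containing $i$, and let $r_{\min}=\min_i r_i$.

### 1.2 Previous results

Suppose $K$ comes from a simply connected smooth toric variety whose ray generators satisfy a positive linear relation. The main theorem of [KY20] says that, in the principal case, $j_D$ induces isomorphisms on $\pi_q$ for
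$$q\le(2r_{\min}-2)d_{\min}-2.$$
The sequel [KY24] extends this to all $(\mathbb F,n)$ with $(c,r_{\min})\neq(1,2)$, in the range
$$q\le(cr_{\min}-2)\lfloor d_{\min}/n\rfloor-2.\tag{1}$$
To my knowledge, (1) is the best general range previously obtained.

More is known for projective spaces, where $K$ is the boundary of a simplex and the degrees are equal. There $Q^D$ is a stage of the James construction on a sphere [KY00, KY18], extending work of Vassiliev [Va].

For the loop spaces themselves, Dobrinskaya [Do] gave configuration models and stable splittings for loops on polyhedral products of suspensions. Stanton and Vylegzhanin [SV] express loop homology of polyhedral products through the polynomial $b_K$ below.

### 1.3 New results

Put
$$N=\min_{1\le i\le r}\,(cr_i-2)(e_i+1).$$

**Theorem 1 (exact range).** *Let $c\ge2$.*

1. *The map $j_D$ is split injective on integral homology in all degrees. It is an isomorphism in degrees $<N$ and is not surjective in degree $N$.*
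2. *It is an isomorphism on $\pi_q$ for $q\le N-2$ and is surjective on $\pi_{N-1}$.*
3. *If $c$ is even and all $d_i\ge n$, its kernel on $\pi_{N-1}$ contains an element of infinite order.*

Thus, for positive degrees, $\mathrm{Pol}^*_D(S^1,X_\Delta)\to\Omega\mathcal Z_K$ is a homotopy equivalence through dimension
$$\min_i\,2(r_i-1)(d_i+1)-2,$$
and **for no fan and no degree does this hold one dimension further**. No positive relation among the rays is needed.

The number $N-2$ exceeds (1) by at least $cr_{\min}-2$, and the difference is unbounded. For example, blow up $\mathbb{CP}^m$, $m\ge2$, at a point. The minimal non-faces are $\{1,\dots,m\}$ and $\{m+1,m+2\}$. For $D=(1,\dots,1,2m-2,2m-3)$, the range of [KY20] is $0$ and the exact range is $4m-6$.

To describe the whole homotopy type, let $\mathbb B\subset\mathbb R^{c-1}$ be the closed unit ball, based at $*=(1,0,\dots,0)$. A *particle* is a triple $0<p<\tau<q<1$ together with a label $y\in\mathbb B$. Its *support* is $[p,q]$ and its *centre* is $\tau$.

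Let $C_e$ be the space of configurations of at most $e$ particles with disjoint supports, where particles labelled $*$ are deleted. It has the usual quotient topology, as in May's little-intervals construction [Ma]. Put $C_\infty=\operatorname{colim}C_e$.

Let $C^K_E\subset\prod_iC_{e_i}$ consist of the tuples $(\xi_i)$ that are *admissible*, meaning that
$$\{i:\xi_i\text{ has a particle with centre }\tau\text{ and label }0\}\in K\quad\text{for every }\tau .$$
Define $C^K_\infty\subset(C_\infty)^r$ in the same way. For $0\ne\alpha\in\mathbb Z_{\geq 0}^r$, put
$$W_\alpha=C^K_\alpha\Big/\bigcup_{\beta<\alpha}C^K_\beta ,$$
using the coordinatewise partial order.

We work with compactly generated spaces, and $\simeq$ denotes isomorphism in the weak homotopy category.

**Theorem 2 (homotopy type).** *Let $c\ge2$.*

1. *There are equivalences $Q^D\simeq C^K_E$ and $\Omega U\simeq C^K_\infty$ under which $j_D$ is the inclusion. In particular, the homotopy type of $Q^D$ depends only on $(K,c,E)$.*
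2. *There are splittings*
$$\Sigma Q^D\simeq\bigvee_{0\ne\alpha\le E}\Sigma W_\alpha,\qquad \Sigma\Omega U\simeq\bigvee_{\alpha\ne0}\Sigma W_\alpha .$$
*The map $\Sigma j_D$ has a left homotopy inverse. On homology it is the inclusion of the summands with $\alpha\le E$.*

Let $\Bbbk$ be a field, let $S=\Bbbk[v_1,\dots,v_r]$, and let $R=S/(\prod_{i\in\sigma}v_i:\sigma\notin K)$ be the Stanley–Reisner ring. Define $b_K$ by
$$P_R(x,s):=\sum_{p,\alpha}\dim\operatorname{Tor}^R_p(\Bbbk,\Bbbk)_\alpha\,s^px^\alpha=\frac{\prod_i(1+sx_i)}{b_K(x,s)} .$$
Backelin [Ba] proved that $b_K$ is a polynomial, and Berglund [Be] gave a combinatorial formula for it. Write
$$w(x,t)=\frac1{b_K(t^cx_1,\dots,t^cx_r,\,t^{-1})}=\sum_\alpha w_\alpha(t)\,x^\alpha .$$

**Theorem 3 (Betti numbers).** *For every $c\ge1$,*
$$\sum_q\dim H_q(Q^D;\Bbbk)\,t^q=\sum_{\alpha\le E}w_\alpha(t).$$
*For $c\ge2$ and $\alpha\neq0$, $w_\alpha$ is the reduced Poincaré polynomial of $W_\alpha$.*

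The main new tool is a rigidity statement, Proposition 2.3. It says that the homotopy type is forced by two properties of polynomials: a bound on the number of zeros, and Hermite interpolation. The use of coloured particles with collisions controlled by $K$ follows [Do]. No result of [KY20] or [KY24] is used in the proofs.

## 2. Families of paths

In this section $c\ge1$. We use the following theorem.

**McCord's theorem** [Mc, Theorem 6]. *Let $g:Y\to Y'$ be a map. Let $\mathcal U$ be an open cover of $Y'$ in which the intersection of any two members is a union of members. If $g^{-1}(V)\to V$ is a weak equivalence for every $V\in\mathcal U$, then so is $g$.*

Identify $[-\infty,\infty]$ with $[0,1]$. Let $\mathcal P$ be the space of paths $\gamma:[0,1]\to\mathbb R^c$ with $\gamma(0)=v$, with the uniform metric. Let $\mathcal L\subset\mathcal P$ consist of the loops. Let $\mathcal P_e\subset\mathcal P$ consist of the paths with at most $e$ zeros. It is essential that the right endpoint is free in $\mathcal P_e$.

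A *family* is a space $X$ with a continuous map $X\to\mathcal P$, written $\xi\mapsto\gamma_\xi$. Maps of families commute with the maps to $\mathcal P$. Write $Z(\xi)=\gamma_\xi^{-1}(0)$. Call $X$ *bounded* if $1\notin Z(\xi)$ for all $\xi$. For families $X_1,\dots,X_r$, put
$$K(X_1,\dots,X_r)=\Big\{(\xi_i)\in\prod X_i:\ \bigcap_{i\in\sigma}Z(\xi_i)=\emptyset\text{ for all }\sigma\notin K\Big\}.$$
Thus $K(\mathcal L,\dots,\mathcal L)=\Omega U$.

For closed $A\subset[0,1]$, let $X[A]=\{\xi:Z(\xi)\cap A=\emptyset\}$. This is open in $X$.

Let $\mathcal A$ be the collection of subsets of $[0,1)$ that contain $0$ and are finite unions of nondegenerate closed intervals. It is closed under finite unions. Write the components of $A\in\mathcal A$ as $A_0\ni0,A_1,\dots,A_m$, and put $m(A)=m$. Choosing $a_l\in\operatorname{int}A_l$ for $1\le l\le m$ gives
$$\mathrm{ev}:X[A]\to(\mathbb R^c\setminus0)^m,\qquad \xi\mapsto(\gamma_\xi(a_l))_l .$$

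A map of families $X\to X'$ is a *local equivalence* if $X[A]\to X'[A]$ is a weak equivalence for every $A\in\mathcal A$.

For $X=\mathcal P$ or $\mathcal L$, the map ev is always a homotopy equivalence: straighten the path on the gaps of $A$, and use the contractibility of the $A_l$. Hence $\mathcal L\to\mathcal P$ is a local equivalence.

**Lemma 2.1.** *Fix $i$, and suppose $X_j$ is bounded for every $j\ne i$. Then a local equivalence $X_i\to X_i'$ induces a weak equivalence*
$$K(X_1,\dots,X_i,\dots,X_r)\to K(X_1,\dots,X_i',\dots,X_r).$$

*Proof.* Let $Y$ be the space of tuples $\eta=(\xi_j)_{j\ne i}$ satisfying the conditions for the non-faces that do not contain $i$. Put
$$F(\eta)=\bigcup_{\sigma\notin K,\ i\in\sigma}\ \ \bigcap_{j\in\sigma\setminus\{i\}}Z(\xi_j).$$
Each $\sigma\setminus\{i\}$ is nonempty, since $\{i\}\in K$. So $F(\eta)$ is a compact subset of $(0,1)$. The set $\{(\eta,t):t\in F(\eta)\}$ is closed, so
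$$Y_A=\{\eta:F(\eta)\subset\operatorname{int}A\}$$
is open.

The target of our map is $\{(\xi,\eta)\in X_i'\times Y:Z(\xi)\cap F(\eta)=\emptyset\}$. It is covered by the open sets $X'_i[A]\times Y_A$, for $A\in\mathcal A$. A finite intersection of these sets has the form $X_i'[A]\times V$, with $A\in\mathcal A$ and $V\subset Y$ open. Its preimage is $X_i[A]\times V$. Apply McCord's theorem to the cover by all these intersections. ∎

Say that a family $X$ has *order $e$* if:

* **(a)** each $\gamma_\xi$ has at most $e$ zeros;
* **(b)** $\mathrm{ev}:X[A]\to(\mathbb R^c\setminus0)^{m(A)}$ is a weak equivalence whenever $m(A)\le e$.

**Lemma 2.2.** *If $X$ has order $e$, then $X\to\mathcal P_e$ is a local equivalence.*

*Proof.* We first show that $\mathcal P_e$ satisfies (b). Let $m=m(A)\le e$ and $\gamma\in\mathcal P_e[A]$. Identify the closure of each of the $m$ gaps between components of $A$ with $[-1,1]$. For $\theta\in[0,1]$, define on each such gap
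$$\gamma_\theta(u)=\begin{cases}\theta\,\gamma(u/\theta),&|u|<\theta,\\ |u|\,\gamma(\pm1),&\theta\le\pm u\le1.\end{cases}$$
On the closure $[b,1]$ of the last gap, put $\gamma_\theta(t)=\gamma(b+\theta(t-b))$. On $A$, put $\gamma_\theta=\gamma$.

This is continuous in $(\gamma,\theta)$, and $\gamma_1=\gamma$. For $\theta>0$, the path $\gamma_\theta$ has no more zeros than $\gamma$. The path $\gamma_0$ has exactly $m\le e$ zeros and depends only on $\gamma|_A$. So $\mathcal P_e[A]$ deformation retracts onto a copy of the space of maps $(A,0)\to(\mathbb R^c\setminus0,v)$. This proves (b) for $\mathcal P_e$.

It follows that $X[A']\to\mathcal P_e[A']$ is a weak equivalence whenever $m(A')\le e$.

Now let $A\in\mathcal A$ be arbitrary. Consider the open subsets $\mathcal P_e[A']\subset\mathcal P_e[A]$, where $A\subset A'\in\mathcal A$ and $m(A')\le e$. Suppose $\gamma\in\mathcal P_e[A'']$, with $A\subset A''\in\mathcal A$. Remove from $[0,1]$ a small neighbourhood of $1$ and small open intervals around the zeros of $\gamma$ in $(0,1)$. This leaves a set $A'\in\mathcal A$ with $A'\supset A''$, $m(A')\le e$ and $\gamma\in\mathcal P_e[A']$.

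Taking $A''=A$ shows that our open sets cover $\mathcal P_e[A]$. Taking $A''$ to be the union of two of the sets $A'$ verifies the intersection condition. McCord's theorem now applies to $X[A]\to\mathcal P_e[A]$. ∎

**Proposition 2.3 (rigidity).** *For each $i$, let $X_i$ and $X_i'$ be families of order $e_i$ whose paths are loops. Then*
$$K(X_1,\dots,X_r)\simeq K(X_1',\dots,X_r'),$$
*compatibly with the maps to $\Omega U$.*

*Proof.* It suffices to change one entry at a time. Displaying only the $i$-th entry, there is a commutative diagram
$$\begin{array}{ccccc}
K(\cdots X_i\cdots)&\to&K(\cdots\mathcal P_{e_i}\cdots)&\leftarrow&K(\cdots X_i'\cdots)\\
\downarrow&&\downarrow&&\downarrow\\
\Omega U&\to&K(\mathcal L,\dots,\mathcal P,\dots,\mathcal L)&\leftarrow&\Omega U.
\end{array}$$
The horizontal maps are weak equivalences by Lemmas 2.1 and 2.2. The two bottom maps are equal. ∎

The next lemma reduces (b) to a statement about finitely many points.

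**Lemma 2.4.** *Suppose the group of increasing homeomorphisms of $[0,1]$ acts continuously on a family $X$, with $Z(h\xi)=h(Z(\xi))$. Then $X[A]\to X[\{a_1,\dots,a_m\}]$ is a weak equivalence.*

*Proof.* Put $a_0=0$. Choose a smooth vector field on $[0,1]$ that vanishes at $1$ and equals $(t-a_l)\partial_t$ on each $A_l$. Let $h_\theta$ be its flow. For $\theta\ge0$, the sets $h_{-\theta}(A)$ lie in $A$, and they shrink to $\{a_0,\dots,a_m\}$ as $\theta\to\infty$. So the forward flow preserves both spaces and eventually carries every compact subset of the larger into the smaller. ∎

## 3. Proof of Theorem 2(1)

Let $\mathrm P^d$ be the family of monic polynomials of degree $d$ over $\mathbb F$, with the paths $\gamma_f$. Then $Q^D=K(\mathrm P^{d_1},\dots,\mathrm P^{d_r})$.

**Lemma 3.1.** *The family $\mathrm P^d$ has order $\lfloor d/n\rfloor$.*

*Proof.* The zeros of $\gamma_f$ are the real roots of multiplicity at least $n$. This gives (a).

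Increasing homeomorphisms of $\mathbb R$ act on $\mathrm P^d$ by acting on the real parts of the roots, so Lemma 2.4 applies. If $mn\le d$, Hermite interpolation shows that $f\mapsto(\gamma_f(a_l))_l$ is an affine surjection $\mathrm P^d\to(\mathbb R^c)^m$. Its restriction over $(\mathbb R^c\setminus0)^m$ is a trivial bundle with contractible fibres. This gives (b). ∎

Next we make $C_e$ a family. Write $v=(*,0)\in\mathbb R^{c-1}\times\mathbb R$, and define
$$\lambda:\mathbb B\times[-1,1]\to\mathbb R^c,\qquad\lambda(y,u)=\big(y+|u|(*-y),\ u(1-|u|)\,|y-*|\big).$$
With $\omega=(1-|u|)(y-*)$, this reads $\lambda=(*+\omega,\,u|\omega|)$. Hence $\lambda=v$ exactly when $y=*$ or $|u|=1$, and $\lambda$ is injective elsewhere. Its only zero is $(0,0)$.

The image of $\lambda$ is therefore a copy of the contractible space $\Sigma\mathbb B$, with $0$ as an interior point. Put $V=\operatorname{im}\lambda\setminus0$. Radial projection in $\mathbb B\times[-1,1]$ shows that $V\simeq\Sigma\partial\mathbb B=S^{c-1}$. By excision, $V\to\mathbb R^c\setminus0$ is a homology isomorphism. It is thus a homotopy equivalence.

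For a particle $(p,\tau,q;y)$, let $u:[p,q]\to[-1,1]$ be the map sending $p,\tau,q$ to $-1,0,1$, and linear in between. For a configuration $\xi$, put $\gamma_\xi(t)=\lambda(y,u(t))$ on the support of each particle, and $\gamma_\xi(t)=v$ elsewhere.

The zeros of $\gamma_\xi$ are the centres of the particles labelled $0$. So $C^K_E=K(C_{e_1},\dots,C_{e_r})$.

**Lemma 3.2.** *The family $C_e$ has order $e$.*

*Proof.* Property (a) is clear. Homeomorphisms act on the triples $(p,\tau,q)$, so Lemma 2.4 applies. Put $a=\{a_1,\dots,a_m\}$, where $m\le e$. It suffices to show that $\mathrm{ev}:C_e[a]\to V^m$ is a homotopy equivalence.

Choose $\varepsilon>0$ less than a third of the distance between any two of $0,a_1,\dots,a_m,1$. Define $\phi:V^m\to C_e[a]$ by sending $(\lambda(y_l,u_l))_l$ to the configuration whose $l$-th particle has
$$\text{centre }\tau_l=a_l-\tfrac{\varepsilon}{2}u_l,\qquad\text{support }[\tau_l-\tfrac\varepsilon2,\tau_l+\tfrac\varepsilon2],\qquad\text{label }y_l+|u_l|(*-y_l).$$
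This is well defined and continuous, because the label is $*$ whenever $\lambda(y_l,u_l)=v$. The homotopy $(y,u)\mapsto(y+\theta|u|(*-y),u)$ shows that $\mathrm{ev}\circ\phi$ is homotopic to the identity.

We now deform the identity of $C_e[a]$ in three steps.

1. Shrink every support linearly towards its centre, ending with the factor $\varepsilon$. Call the resulting map $\kappa$. Each support now contains at most one $a_l$.

2. For each particle put $\chi=|u(a_l)|$ if its support contains some $a_l$, and $\chi=1$ otherwise. This is continuous in the particle. Move its label linearly from $y$ to $y+\chi(*-y)$. A particle centred at some $a_l$ keeps its label, so we stay in $C_e[a]$.

3. Each surviving particle has some $a_l$ in the interior of its support, and there is at most one such particle for each $l$. Move its triple linearly to the triple prescribed by $\phi$ for $u_l=u(a_l)$. The support always contains $a_l$ and has length at most $\varepsilon$, so the supports stay disjoint. The centre meets $a_l$ only if it started there.

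Step 3 is continuous where $a_l$ crosses an endpoint of a support, because the label there is $*$. All three steps respect deletion of particles labelled $*$. They end at $\phi\circ\mathrm{ev}\circ\kappa$. Since $\kappa$ is homotopic to the identity, so is $\phi\circ\mathrm{ev}$. ∎

By Proposition 2.3, $Q^D\simeq C^K_E$ over $\Omega U$.

For $A\in\mathcal A$, the map $C_e[A]\to\mathcal L[A]$ is a weak equivalence as soon as $e\ge m(A)$. Every compact subset of $C_\infty$ lies in some $C_e$. So $C_\infty\to\mathcal L$ is a local equivalence. Applying Lemma 2.1 $r$ times shows that $C^K_\infty\to\Omega U$ is a weak equivalence. This proves Theorem 2(1). ∎

## 4. Proof of Theorem 2(2)

We use combinatorial James–Hopf maps, following the method of [Ja, CMT]. They are available because a subconfiguration of an admissible configuration is admissible.

Let $M_\alpha$ be the space of admissible tuples with exactly $\alpha_i$ particles in the $i$-th entry, where labels $*$ are allowed and are not deleted. Let $M'_\alpha$ be the closed subspace where some label is $*$.

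The inclusion $M'_\alpha\subset M_\alpha$ is a cofibration. To see this, take a based deformation of $\mathbb B$, supported in a small neighbourhood of $*$, that contracts a smaller neighbourhood to $*$. Applied to all labels it preserves admissibility. Together with the function $\min|y-*|$, it exhibits a neighbourhood deformation retract.

For a finite downward closed set $\Lambda\subset\mathbb Z^r_{\ge0}$, put $C_\Lambda=\bigcup_{\beta\in\Lambda}C^K_\beta$. If $\alpha\ne0$ is maximal in $\Lambda$, then
$$C_\Lambda=C_{\Lambda\setminus\{\alpha\}}\cup_{M'_\alpha}M_\alpha .$$
So $C_{\Lambda\setminus\{\alpha\}}\to C_\Lambda$ is a cofibration with cofibre $W_\alpha=M_\alpha/M'_\alpha$. The spaces $C_\Lambda$ and $W_\alpha$ are well pointed. They are also connected: perturb the centres to be distinct, then move all labels to $*$.

Let $J(W)$ be James's reduced product, the free monoid on a connected well-pointed space $W$. James's equivalence $J(W)\simeq\Omega\Sigma W$ gives a based map $\Sigma J(W)\to\Sigma W$ whose restriction to $\Sigma W$ is homotopic to the identity.

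Order the particles of a tuple $\xi$ first by the index $i$ and then from left to right. Define
$$H_\alpha:C^K_\infty\to J(W_\alpha),\qquad H_\alpha(\xi)=\prod_\eta[\eta].$$
Here $\eta$ runs, in lexicographic order, over the subconfigurations of $\xi$ with exactly $\alpha_i$ particles in entry $i$.

The formula is continuous on each $M_\beta$. Deleting a particle labelled $*$ removes only trivial factors and preserves the order of the others. So $H_\alpha$ is well defined and continuous. Let $h_\alpha$ be the composite
$$\Sigma C^K_\infty\to\Sigma J(W_\alpha)\to\Sigma W_\alpha.$$

If $\alpha\notin\Lambda$, then $H_\alpha$ is constant on $C_\Lambda$. If $\alpha$ is maximal in $\Lambda$, then $H_\alpha|_{C_\Lambda}$ is the quotient map to $W_\alpha\subset J(W_\alpha)$. Add the $h_\alpha$ along the suspension coordinate to get
$$h_\Lambda:\Sigma C_\Lambda\to\bigvee_{0\ne\alpha\in\Lambda}\Sigma W_\alpha .$$
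Induction on $|\Lambda|$ and the five lemma show that $h_\Lambda$ is a homology isomorphism. Both sides are simply connected, so it is a weak equivalence.

Taking $\Lambda=\{\alpha:\alpha\le E\}$ gives the first splitting. The map $h_\Lambda$ extends over $\Sigma C^K_\infty$ by construction, which gives the left inverse.

Passing to the colimit, the $h_\alpha$ identify $\tilde H_*(C^K_\infty)$ with $\bigoplus_{\alpha\neq0}\tilde H_*(W_\alpha)$. The image of $\tilde H_*(C^K_E)$ is the sum over $\alpha\le E$. Finally, the inclusions of summands $\Sigma W_\alpha\to\Sigma C^K_\alpha\to\Sigma C^K_\infty$ assemble to a homology isomorphism of simply connected spaces. This is the second splitting. ∎

In particular,
$$H_q(C^K_\infty,C^K_E)\cong\bigoplus_{\alpha\not\le E}\tilde H_q(W_\alpha).\tag{2}$$
Each $\tilde H_*(W_\alpha)$ is finitely generated, being a summand of the homology of the semialgebraic set $Q^{n\alpha}$.

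## 5. Proof of Theorem 3

Here $c\ge1$, and $\delta=\dim_{\mathbb R}\mathbb F$. We compute the Borel–Moore homology of $Q^D$ simplicially.

Let $T=\Delta^1/\partial\Delta^1$ be the simplicial circle, with base point $\infty$. Let $T'$ be the union of two cones on $T$, with the involution exchanging them. Identify $(|T'|,|T|)$ with $(\mathbb C\cup\infty,\mathbb R\cup\infty)$ so that the involution is complex conjugation.

Let $G^D$ be the simplicial set $\prod_i\mathrm{SP}^{d_i}(T')$ if $\mathbb F=\mathbb C$, and its fixed subset under the involution if $\mathbb F=\mathbb R$. Its $p$-simplices are tuples $(\xi_i)$ of effective divisors on the finite set $T'_p$, invariant in the real case. Realisation commutes with finite limits and with colimits. So $|G^D|$ is the corresponding compact space of tuples of divisors on the sphere.

Define two simplicial subsets of $G^D$:

* $G^D_\infty$, where some $\xi_i$ contains $\infty$;
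* $G^D_{\rm bad}$, where there are $\tau\in T_p$ and $\sigma\notin K$ with $\xi_i\ge n\tau$ for all $i\in\sigma$.

Both are unions of images of simplicial maps given by adding divisors. Their realisations are therefore the subspaces defined by the same conditions. Hence
$$|G^D|\setminus|G^D_\infty|=\mathbb F^{|D|},\qquad |G^D|\setminus|G^D_\infty\cup G^D_{\rm bad}|=Q^D,$$
where $|D|=\sum d_i$.

Addition of divisors makes
$$L_0=\bigoplus_D\Bbbk[G^D]/\Bbbk[G^D_\infty],\qquad L=\bigoplus_D\Bbbk[G^D]/\Bbbk[G^D_\infty\cup G^D_{\rm bad}]$$
into multigraded simplicial commutative algebras. Their homotopy groups in multidegree $D$ are the Borel–Moore homology groups of $\mathbb F^{|D|}$ and of $Q^D$. In particular, $\pi_*L_0$ has Hilbert series $\prod_i(1-s^\delta x_i)^{-1}$.

For $A=S$ or $R$, let $B(A)$ be the simplicial bar construction
$$B(A)_p=\bigotimes_{\tau\in T_p\setminus\{\infty\}}A=A^{\otimes p}.$$
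Then $\pi_*B(A)=\operatorname{Tor}^A(\Bbbk,\Bbbk)$. Send the copy of $v_i$ indexed by $\tau$ to the divisor $n\tau$ in entry $i$. This defines a map of simplicial algebras $B(S)\to L_0$ that multiplies multidegrees by $n$. By the definition of $G^D_{\rm bad}$,
$$L=B(R)\otimes_{B(S)}L_0 .$$

In each simplicial degree, $L_0$ is a polynomial ring, and $B(S)$ is the subring generated by the $n$-th powers of some of its variables. So $L_0$ is degreewise free over $B(S)$. Quillen's Künneth spectral sequence [Qu, II.6, Theorem 6 and its corollary] therefore takes the form
$$\operatorname{Tor}^{\pi_*B(S)}\big(\pi_*B(R),\pi_*L_0\big)\Longrightarrow\pi_*L .$$
It respects the multigrading.

Now $\pi_*B(S)$ is an exterior algebra on $r$ generators of degree one, and $\pi_*B(S)\to\pi_*B(R)$ is a map of connected graded Hopf algebras. It is an isomorphism in degree one, because the ideal of $R$ contains no linear form. The primitives of the exterior algebra all have degree one, so the map is injective.

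A connected graded Hopf algebra over a field is free over any Hopf subalgebra [MM, Theorem 4.4]. Thus $\pi_*B(R)$ is free over $\pi_*B(S)$, on a basis with generating function
$$P_R(x,s)\Big/\prod_i(1+sx_i)=1/b_K(x,s).$$
In particular, **$w$ has nonnegative coefficients**.

The spectral sequence collapses, and $\pi_*L$ has Hilbert series
$$\frac1{b_K(x_1^n,\dots,x_r^n,s)\prod_i(1-s^\delta x_i)} .$$

The space $Q^D$ is an oriented manifold of dimension $\delta|D|$. Poincaré duality corresponds to the substitution $x_i\mapsto t^\delta x_i$, $s\mapsto t^{-1}$. Therefore
$$\sum_{D,q}\dim H_q(Q^D;\Bbbk)\,t^qx^D=\frac{w(x_1^n,\dots,x_r^n,t)}{\prod_i(1-x_i)} .$$
The coefficient of $x^D$ gives the first assertion. The second follows by comparison with Theorem 2(2) and induction on $\alpha$. ∎

Write $K_I$ for the full subcomplex on $I\subset[r]$, and $x_I=\prod_{i\in I}x_i$.

**Corollary 5.1.** *If $K$ is a flag complex, then*
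$$w(x,t)^{-1}=\sum_{I\subset[r]}\big(1-\chi(K_I)\big)\,t^{(c-1)|I|}x_I .$$
*If also $c\ge2$, then $\Sigma Q^D$ is homotopy equivalent to a wedge of spheres.*

*Proof.* By Fröberg [Fr], $R$ is Koszul, so
$$P_R(x,s)^{-1}=\sum_{\sigma\in K}\prod_{i\in\sigma}\frac{-sx_i}{1+sx_i}.$$
This gives the formula. Over every field, $\tilde H_*(W_\alpha)$ is therefore concentrated in degree $(c-1)|\alpha|$. Hence the simply connected space $\Sigma W_\alpha$ has free integral homology in a single positive degree, and is a wedge of spheres. ∎

For example, let $K$ be the pentagon, which corresponds to the toric del Pezzo surface of degree 7. In the principal case, with indices modulo 5,
$$w^{-1}=1-t^2\sum_i x_ix_{i+2}-t^3\sum_i x_ix_{i+1}x_{i+3}+t^5x_1x_2x_3x_4x_5 .$$
For $D=(1,1,1,1,1)$, the Poincaré polynomial of $Q^D$ is $1+5t^2+5t^3+10t^4+9t^5$.

## 6. Proof of Theorem 1

**Lemma 6.1.** *Let $c\ge1$. If $t^qx^\alpha$ occurs in $w$ and $\alpha\not\le E$, then $q\ge N$.*

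*Proof.* Put $\beta_{p,I}=\dim\operatorname{Tor}^S_p(R,\Bbbk)_I$. We use two standard facts.

* Hochster's formula [Ho]: $\operatorname{Tor}^S(R,\Bbbk)$ lies in squarefree multidegrees, and $\beta_{p,I}=\dim\tilde H^{|I|-p-1}(K_I;\Bbbk)$.
* Serre's coefficientwise inequality [Av, Proposition 3.3.2], whose proof respects multigradings:
$$P_R(x,s)\preceq\frac{\prod_j(1+sx_j)}{1-\sum_{p\ge1,\,I}\beta_{p,I}\,s^{p+1}x_I}.$$

After substitution, the inequality becomes
$$w\cdot\prod_j(1+t^{c-1}x_j)\preceq\frac{\prod_j(1+t^{c-1}x_j)}{1-\sum_{p\ge1,\,I}\beta_{p,I}\,t^{c|I|-p-1}x_I}.\tag{3}$$

Fix $i$ and an integer $\rho$ with $2\le\rho\le r_i$. Put $\mu=c\rho-2$. Call $q-\mu\alpha_i$ the *excess* of the monomial $t^qx^\alpha$.

We claim that every term in the sum in (3) has nonnegative excess. Suppose $\beta_{p,I}\ne0$ with $p\ge1$, and put $l=|I|-p-1$. Then $l\ge0$, and the exponent of $t$ is $(c-1)|I|+l$. This settles the case $i\notin I$.

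Suppose $i\in I$. Every face $\tau$ with $|\tau|\le\rho-2$ satisfies $\tau\cup\{i\}\in K$. Otherwise there would be a minimal non-face containing $i$ of size less than $r_i$. So the $(\rho-3)$-skeleton of $K_I$ lies in the star of $i$ in $K_I$, which is contractible. Hence $l\ge\rho-2$, and $|I|=l+p+1\ge\rho$. The exponent is therefore at least $(c-1)\rho+\rho-2=\mu$, as claimed.

It follows that every monomial on the right of (3) has excess at least $c-1-\mu$. Indeed, this number is nonpositive, and it is the excess of the single possible factor $t^{c-1}x_i$ from the numerator.

Suppose $t^qx^\alpha$ occurs in $w$. Since $w$ has nonnegative coefficients, $t^qx^\alpha\cdot t^{c-1}x_i$ occurs on the left of (3), and hence on the right. Thus $t^qx^\alpha$ has nonnegative excess:
$$q\ge(c\rho-2)\alpha_i .$$
If $r_i=\infty$, this holds for all $\rho$ and forces $\alpha_i=0$. Otherwise take $\rho=r_i$. Choosing $i$ with $\alpha_i\ge e_i+1$ gives $q\ge N$. ∎

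**The range.** Split injectivity follows from Theorem 2(2). By Theorem 3 and Lemma 6.1, $\tilde H_q(W_\alpha;\Bbbk)=0$ for every field $\Bbbk$ when $\alpha\not\le E$ and $q<N$. By finite generation the same holds over $\mathbb Z$. So the groups (2) vanish for $q<N$, and $j_D$ is a homology isomorphism in those degrees.

The space $Q^D$ is the complement, in an affine space, of a closed semialgebraic set of codimension at least $cr_{\min}-1\ge3$. So it is simply connected. The space $U$ is the complement of finitely many linear subspaces of codimension at least $cr_{\min}\ge4$. So $\Omega U$ is simply connected. The relative Hurewicz theorem now gives part (2).

**Sharpness.** Choose $i$ attaining the minimum in the definition of $N$, and a minimal non-face $\sigma\ni i$ of size $r_i$. Put $\mu=cr_i-2$. For $j\in\sigma$ we have $r_j\le r_i$. The choice of $i$ therefore forces $e_j\ge e_i$.

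Let $(Y_\infty,Y)$ be the pair $(C^{K_\sigma}_\infty,C^{K_\sigma}_{E|_\sigma})$. It is a retract of $(C^K_\infty,C^K_E)$: insert empty configurations in the entries outside $\sigma$, and retract by forgetting those entries.

The complex $K_\sigma$ is the boundary of a simplex. So $Y_\infty\simeq\Omega S^{\mu+1}$. Its Stanley–Reisner ring is a hypersurface, so
$$b_{K_\sigma}=1-s^2x_\sigma,\qquad w_{K_\sigma}=\frac1{1-t^\mu x_\sigma}.\tag{4}$$
By (2) and Theorem 3, the first nonzero homology group of $(Y_\infty,Y)$ is $\mathbb Z$, in degree $\mu(e_i+1)=N$. Hence $H_N(C^K_\infty,C^K_E)\ne0$. Together with injectivity on homology, this completes part (1).

By the relative Hurewicz theorem, $\pi_N(Y_\infty,Y)\cong\mathbb Z$. Suppose $c$ is even and $e_i\ge1$. Then $\mu+1$ is odd and $N>\mu$. By Serre's finiteness theorem, $\pi_N(Y_\infty)=\pi_{N+1}(S^{\mu+1})$ is finite.

So the boundary map $\mathbb Z\to\pi_{N-1}(Y)$ is injective, and its image dies in $Y_\infty$. Since $Y$ is a retract of $C^K_E$, this copy of $\mathbb Z$ injects into the kernel of $\pi_{N-1}(C^K_E)\to\pi_{N-1}(C^K_\infty)$. This proves part (3). ∎

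## 7. The remaining case $(\mathbb F,n)=(\mathbb R,1)$

Here $c=1$, and the particle model is not available. Put
$$\gamma_f(z)=(-1)^df(z)/(1+z^2)^{d/2},$$
a path from $1$ to $(-1)^d$. Then $j_D$ maps $Q^D$ to a space of paths in $U$ with fixed endpoints. Since $U$ is connected, we identify this space with $\Omega U$ up to homotopy.

**Theorem 4.** *For $c=1$, the map $j_D$ is injective on integral homology. It is an isomorphism in degrees $<N$ and is not surjective in degree $N$. If $r_{\min}\ge4$, Theorem 1(2) holds as well.*

*Proof.* The proof of Lemma 3.1 is unchanged. Multiplication by $1+z^2$ is an inclusion of families $\mathrm P^d\to\mathrm P^{d+2}$. The argument at the end of §3 gives
$$H_*(\Omega U)=\operatorname{colim}_kH_*(Q^{D+(2k,\dots,2k)}).$$
We show that raising one degree $d=d_i$ by two is injective on homology, with any coefficients.

For $a\in A\in\mathcal A$, let $\vartheta_a$ be the indicator function of $\{\gamma(a)>0\}$ on $\mathcal P[A]$. Following Varchenko and Gelfand [VG], let $\Phi(A)\subset H^0(\mathcal P[A];\mathbb Z)$ be spanned by the products of at most $d$ such functions. It is free of rank $\sum_{k\le d}\binom mk$, where $m=m(A)$.

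By Lemma 2.4, $\mathrm P^d[A]$ is weakly equivalent to the complement of $m$ affine hyperplanes in general position in $\mathbb R^d$. This complement has $\sum_{k\le d}\binom mk$ components, all convex. The $\vartheta_a$ separate the components, so they generate the ring $H^0(\mathrm P^d[A])$.

A monic polynomial of degree $d$ cannot alternate in sign at $d+1$ points with the last sign negative. This relation expresses any product of $d+1$ distinct $\vartheta_{a_l}$ through shorter products. So $\Phi(A)\to H^0(\mathrm P^d[A])$ is surjective, and by comparing ranks it is an isomorphism.

Let $S_*$ denote singular chains. Evaluation on points gives chain maps
$$S_*(X[A])\to\operatorname{Hom}(\Phi(A),\mathbb Z),\tag{5}$$
with the target in degree zero. They are natural in the family $X$ and in $A$. We have just shown that they are quasi-isomorphisms for $X=\mathrm P^d$.

Using the cover in Lemma 2.1, the homology of $K(\cdots X\cdots)$ is computed by the total complex of the Mayer–Vietoris complex
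$$\bigoplus_{A^{(0)},\dots,A^{(p)}\in\mathcal A}S_*\big(X[A^{(0)}\cup\dots\cup A^{(p)}]\big)\otimes S_*\big(Y_{A^{(0)}}\cap\dots\cap Y_{A^{(p)}}\big).$$
Applying (5) maps this to a complex independent of $X$. For $X=\mathrm P^d$, the resulting map is a quasi-isomorphism of free complexes, and it factors through the complex for $\mathrm P^{d+2}$. This proves injectivity.

By Theorem 3 and Lemma 6.1, the Betti numbers in degrees $<N$ are constant along the colimit system, over every field. So the relative homology groups vanish in those degrees, and by finite generation they vanish integrally.

Choose $i$ and $\sigma$ as in §6. Setting $x_j=0$ for $j\notin\sigma$ turns $b_K$ into $b_{K_\sigma}$, as one sees from the bar construction. By (4), $t^Nx_\sigma^{d_i+1}$ occurs in $w$. So the $N$-th Betti number increases along the system, and $j_D$ is not surjective in degree $N$.

If $r_{\min}\ge4$, the codimension estimates in §6 show that both spaces are simply connected. The relative Hurewicz theorem then applies. ∎

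For $c=1$ and $r_{\min}\le3$, we make no claim about homotopy groups.
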